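\documentclass[a4paper,10pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm}

\title{Holonomic $\mathcal{D}$-modules without Cohen-Macaulay filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pd}{\mathrm{pd}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to the question whether every holonomic $\D$-module has a good filtration with Cohen-Macaulay graded module. Here $\D$ is the ring of differential operators with convergent, or formal, power series coefficients in $n\geq 3$ variables. We construct a holonomic module for which no good filtration has a graded module satisfying Serre's condition $(S_2)$. Its projective dimension is $n$, but all its filtered free resolutions have length at least $n+1$, and at least $2n-2$ when the graded module is pure. The module comes from an isomonodromic deformation. For $n=3$, the obstruction is a pole of a solution of the first Painlev\'e equation.
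\end{abstract}

\section*{Introduction}

Over a regular local ring, a module of codimension $c$ has no free resolution of length less than $c$, and this bound is attained exactly by the Cohen-Macaulay modules. Holonomic modules behave in a similar way over rings of differential operators. Let $\cO$ be the ring of convergent or of formal power series in $n$ variables over $\C$, and let $\D$ be the ring of differential operators with coefficients in $\cO$. A nonzero holonomic $\D$-module $M$ has projective dimension $n$, and $\mathrm{Ext}^i_{\D}(M,\D)=0$ for $i\neq n$ (cf. \cite{bjork79}).

To compute with $M$, one chooses a good filtration $F$ and passes to the module $\gr^F M$ over the commutative ring $\gr^F\D$. This module has codimension $n$, but its projective dimension depends on $F$. We consider the following question:
\begin{quote}
\emph{Does every holonomic $\D$-module admit a good filtration $F$ such that $\gr^F M$ is Cohen-Macaulay?}
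\end{quote}
It amounts to asking for a filtered free resolution
\[
0\to \D^{r_n}[\mathbf{n}^{(n)}]\to\cdots\to\D^{r_1}[\mathbf{n}^{(1)}]\to\D^{r_0}[\mathbf{n}^{(0)}]\to M\to 0
\]
of length $n$, the filtration of $M$ being left to our choice. We believe that the question goes back to J.-E. Bj\"ork, although we cannot give a precise reference. The more general problem of finding a good filtration for which $M$ and $\gr^F M$ have the same homological dimension is raised by H. Miyahara and K. Nishida (\cite{MN}, Remark 2.7).

Two classical results point towards a positive answer. By a theorem of O. Gabber and Bj\"ork, one can always choose $F$ such that $\gr^F M$ is pure, hence has no embedded prime (\cite{bjork93}, A:IV.4.11, see also \cite{BE}). By a theorem of M. Saito, the Hodge filtration of a Hodge module has a Cohen-Macaulay graded module (\cite{saito}, Lemme 5.1.13). The Cohen-Macaulay property is what makes the dual of a filtered holonomic module a single filtered module, and it appears as a hypothesis in \cite{BSY} and \cite{SS}.

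In this article we show that the answer is negative for every $n\geq 3$, in the convergent case as well as in the formal case. We construct a holonomic module $M$ such that $\gr^F M$ never satisfies Serre's condition $(S_2)$ (Theorem \ref{thm-main}). Thus the purity theorem, which gives $(S_1)$, cannot be improved by even one step. Every filtered free resolution of $M$ has length at least $n+1$, and at least $2n-2$ if $\gr^F M$ is pure (Corollary \ref{cor-length}). There also exist simple holonomic modules without Cohen-Macaulay filtration (Corollary \ref{cor-simple}).

The difficulty is to control all the good filtrations of a module at once. In section 1 we give a criterion for this. Suppose that $M$ carries an auxiliary filtration, $s$ times finer than a good one, whose graded modules are generically uniserial. Theorem \ref{thm-rigid} then determines $\gr^F M$ near a given covector, for every good filtration without embedded prime there. This reduces the question to one computation of depth.

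In section 2 we construct a flat connection $E$, polynomial in a variable $z$ and holomorphic in $n-2$ parameters $t_i$. It is filtered by the order of growth at $z=\infty$, and the set of orders of growth jumps at $t=0$ (Proposition \ref{prop-jump}). The ingredients are classical. We use the description of the solutions of the string equation as points of Sato's Grassmannian, due to V. Kac and A. Schwarz (\cite{KS}, \cite{schwarz}). We start from a point outside the big cell (cf. \cite{SW} for the strata). Such jumps are well known in the theory of isomonodromic deformations (\cite{JMU}, \cite{malgrange}). We give direct proofs of everything we use.

In section 3 we homogenize $E$, twist it by an exponential and apply a partial Fourier transformation. This gives the module $M$. The twist makes Theorem \ref{thm-rigid} applicable, and the jump produces a point of depth one.

Our module is irregular and is defined by solving nonlinear differential equations. This article does not decide the question for algebraic $\D$-modules, for regular holonomic modules, or for $n=2$.

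\section{Good filtrations of holonomic $\D$-modules}

\subsection{Filtrations and resolutions}

The ring $\D$ is endowed with the filtration $F$ by the order. Its graded ring $S=\gr^F\D$ is a polynomial ring in $n$ variables over $\cO$. It is regular of dimension $2n$ and has a unique homogeneous maximal ideal.

\emph{Notation:} $\sigma(P)\in S$ is the principal symbol of an operator $P$.

A filtration of a $\D$-module $M$ is \emph{good} if it has the form $F_aM=\sum_iF_{a-n_i}(\D)v_i$, for finitely many generators $v_i$ of $M$ and integers $n_i$. The support of $\gr^F M$ in $\mathrm{Spec}\,S$ does not depend on the good filtration. We denote it by $\mathrm{Ch}(M)$. If $\fq$ is a minimal prime of $\mathrm{Ch}(M)$, the length of $(\gr^F M)_{\fq}$ does not depend on $F$ either. It is the \emph{multiplicity} of $M$ at $\fq$. A module of finite type is \emph{holonomic} if $\mathrm{Ch}(M)$ has codimension at least $n$. The codimension is then exactly $n$, unless $M=0$. We refer to \cite{bjork79} and \cite{bjork93} for these facts.

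For $\mathbf{n}\in\Z^p$, let $\D^p[\mathbf{n}]$ be the module $\D^p$ filtered by $\bigoplus_iF_{a-n_i}(\D)$. A \emph{filtered free resolution} of $(M,F)$ is a resolution by such modules which induces an exact sequence on each $F_a$. It induces a graded free resolution of $\gr^F M$. Moreover there is a minimal filtered free resolution (\cite{GO}), and it induces the minimal graded free resolution of $\gr^F M$ (\cite{arcadias}, section 1.3). Hence the least length of a filtered free resolution of $(M,F)$ is the projective dimension $\pd_S(\gr^F M)$.

\subsection{Cohen-Macaulay filtrations}

\begin{definition}
A good filtration $F$ of a holonomic module $M$ is \emph{Cohen-Macaulay} if $\gr^F M$ is a Cohen-Macaulay $S$-module. It is \emph{pure} if all the associated primes of $\gr^F M$ have height $n$.
\end{definition}

For $M\neq 0$, the Auslander-Buchsbaum formula shows that $F$ is Cohen-Macaulay if and only if $\pd_S(\gr^F M)=n$. Recall that an $S$-module $G$ of finite type satisfies $(S_2)$ if $\mathrm{depth}\,G_{\fp}\geq\min(2,\dim G_{\fp})$ for every prime $\fp$ of its support. Cohen-Macaulay modules satisfy $(S_2)$, and a module which satisfies $(S_2)$ has no embedded prime.

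The following standard lemma will only be used to obtain simple examples.

\begin{lemme}\label{lem-ext}
Let $0\to M'\to M\to M''\to 0$ be an exact sequence of holonomic modules. If $M'$ and $M''$ admit Cohen-Macaulay filtrations, then so does $M$.
\end{lemme}

\paragraph{Proof}
Choose a filtered free module $L$ and a morphism $L\to M''$ which maps each $F_aL$ onto $F_aM''$. Let $L'$ be its kernel, and lift it to $\lambda:L\to M$. The induced filtration of $L'$ is good and $\lambda(L')\subset M'$. So there exists $\nu$ such that $\lambda(F_aL')\subset F_{a+\nu}M'$ for all $a$. The good filtration $F_aM=F_{a+\nu}M'+\lambda(F_aL)$ induces $F_{a+\nu}M'$ on $M'$ and $F_aM''$ on $M''$. Thus $\gr^F M$ is an extension of Cohen-Macaulay modules of codimension $n$. $\square$

\subsection{A rigidity criterion}

Let $s\geq 1$ be an integer.

\begin{definition}
A \emph{filtration of step $s$} of a $\D$-module $M$ is an increasing family $(\Gamma_j)_{j\in\Z}$ of $\cO$-submodules such that $\bigcup_j\Gamma_j=M$ and $F_a(\D)\Gamma_j\subset\Gamma_{j+sa}$ for all $a,j$.
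\end{definition}

We assume neither that $\Gamma_j$ is of finite type, nor that it vanishes for $j\ll 0$. For $c\in\Z$ we have graded $S$-modules
\[
G^c=\bigoplus_{a\in\Z}\frac{\Gamma_{sa+c}}{\Gamma_{s(a-1)+c}}
\qquad\textrm{and}\qquad
N^c=\bigoplus_{a\in\Z}\frac{\Gamma_{sa+c}}{\Gamma_{sa+c-1}}.
\]
The submodules $G^c_i=\bigoplus_a\Gamma_{sa+c-i}/\Gamma_{s(a-1)+c}$ form a chain
\begin{equation}\label{eq-chain}
G^c=G^c_0\supset G^c_1\supset\dots\supset G^c_s=0,\qquad G^c_i/G^c_{i+1}=N^{c-i}.
\end{equation}

\begin{theo}\label{thm-rigid}
Let $M$ be a $\D$-module of finite type with a filtration of step $s$, and let $\fq\subset\fp$ be homogeneous prime ideals of $S$. Assume that:
\begin{enumerate}
\item $\fq$ is the only minimal prime of $\mathrm{Ch}(M)$ contained in $\fp$, and $M$ has multiplicity $s$ at $\fq$;
\item for every $c$, $N^c$ is annihilated by $\fq$ and is torsion free of rank one over $S/\fq$;
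\item for every $c$, $G^c_1=\fq G^c$.
\end{enumerate}
Then for every good filtration $F$ of $M$, there exist $c\in\Z$ and a morphism $\rho:\gr^F M\to G^c$ such that $\rho_{\fq}$ is an isomorphism. If $(\gr^F M)_{\fp}$ has no embedded prime, then $\rho_{\fp}$ is an isomorphism.
\end{theo}

\paragraph{Proof}
As $F$ is good and $\Gamma$ is exhaustive, there exists $c$ such that $F_aM\subset\Gamma_{sa+c}$ for all $a$. This cannot hold for every $c$, since otherwise $\Gamma_j=M$ for all $j$, contrary to 2. Take the least such $c$, and let $\rho:\gr^F M\to G^c$ be the induced morphism.

By minimality of $c$, the image of $\rho$ is not contained in $G^c_1$, so the composite $\gr^F M\to N^c$ is not zero. By 2 it is not zero after localization at $\fq$. By 2 and 3, $G^c_{\fq}/\fq G^c_{\fq}=N^c_{\fq}$ has dimension one over the residue field of $\fq$. By (\ref{eq-chain}), $G^c_{\fq}$ has length $s$. Nakayama's lemma shows that $\rho_{\fq}$ is surjective. Its source has length $s$ by 1, so $\rho_{\fq}$ is bijective.

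Suppose now that $(\gr^F M)_{\fp}$ has no embedded prime. Its only associated prime is then $\fq S_{\fp}$, so it embeds in $(\gr^F M)_{\fq}$. Therefore $\rho_{\fp}$ is injective.

Let us show that $\rho_{\fp}$ is surjective. Let $v\in\Gamma_{sa+c}$. Consider the integers $d\geq 0$ for which there exists an operator $P$, of some order $e$, with
\[
\sigma(P)\notin\fp\qquad\textrm{and}\qquad Pv\in F_{a+e+d}M.
\]
There are such integers, as one sees with $P=1$. Take the least one, and suppose that $d>0$. Then
\[
Pv\in\Gamma_{s(a+e)+c}\subset\Gamma_{s(a+e+d-1)+c},
\]
so the class of $Pv$ in $\gr^F_{a+e+d}M$ belongs to $\ker\rho$. Since $\rho_{\fp}$ is injective, the annihilator of this class is not contained in $\fp$. It is a homogeneous ideal, so it contains the symbol $\sigma(P')\notin\fp$ of an operator $P'$, of order $e'$ say. Then $\sigma(P'P)\notin\fp$ and $P'Pv\in F_{a+e+e'+d-1}M$, which contradicts the choice of $d$. Hence $d=0$, and the product of $\sigma(P)$ with the class of $v$ lies in the image of $\rho$. $\square$

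\section{A flat connection whose orders of growth jump}

From now on $n\geq 3$. We set
\[
m=n-2,\qquad r=m+1,\qquad q=r+1,\qquad s=r+q.
\]
Let $\Sigma=\mathbb{N}r+\mathbb{N}q$. Every integer is uniquely of the form $ar+bq$ with $a\in\Z$ and $0\leq b<r$, and it belongs to $\Sigma$ if and only if $a\geq 0$. So the greatest integer outside $\Sigma$ is $f=(r-1)q-r$. Notice that
\begin{equation}\label{eq-frob}
f-j=(j-1)r+(r-1-j)q\in\Sigma\qquad\textrm{for}\ 1\leq j\leq m.
\end{equation}

\emph{Notation:} Let $k$ be a variable, $z=k^r$ and $\partial_z=\frac{1}{r}k^{1-r}\partial_k$. For a commutative $\C$-algebra $B$, let $K_B=B((k^{-1}))$. The degree of a series is its degree in $k$. We write
\[
K_B=K^+_B\oplus K^-_B,
\]
where $K^+_B$ (resp. $K^-_B$) consists of the series whose exponents lie in $\Sigma$ (resp. outside $\Sigma$).

The elements $k^{bq}$, $0\leq b<r$, form a basis of $K_B$ over $B((z^{-1}))$. In this basis,
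\[
K^+_B=B[z]^r\qquad\textrm{and}\qquad K^-_B=z^{-1}B[[z^{-1}]]^r.
\]

\subsection{The initial connection}

Consider the following operator on $K_{\C}$:
\[
\nabla=\partial_z+k^q+\frac{\mu}{z},\qquad\textrm{with}\quad\mu=-\frac{q(r-1)}{2r}.
\]

\begin{lemme}\label{lem-w}
There exists $w\in 1+k^{-1}\C[[k^{-1}]]$ such that $\nabla^rw=z^qw$.
\end{lemme}

\paragraph{Proof}
We have $\nabla k^j=k^{j+q}+(j/r+\mu)k^{j-r}$. Therefore
\[
(\nabla^r-z^q)k^j=\sum_{i=1}^r\alpha_i(j)k^{j+rq-is},\qquad
\alpha_1(j)=\sum_{b=0}^{r-1}\Big(\frac{j+bq}{r}+\mu\Big)=j,
\]
for some constants $\alpha_i(j)$. We look for $w=\sum_{l\geq 0}a_lk^{-ls}$ with $a_0=1$. The coefficient of $k^{rq-(l+1)s}$ in $(\nabla^r-z^q)w$ is $-lsa_l$ plus a linear combination of $a_0,\dots,a_{l-1}$. It is zero for $l=0$, and its vanishing determines $a_l$ for $l\geq 1$. $\square$

Let $W=\sum_{b=0}^{r-1}\C[z]\nabla^bw$. This space is stable under $z$ and $\nabla$. The series $z^a\nabla^bw$ is monic of degree $ar+bq$. So $W$ has a basis consisting of one monic series of each degree $l\in\Sigma$, and
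\[
K_{\C}=W\oplus K^-_{\C}.
\]
Let $\pi_0$ be the projection onto $K^-_{\C}$ along $W$. One obtains $\pi_0(v)$ by subtracting from $v$ a combination of basis elements of degrees at most $\deg v$. As $f\notin\Sigma$, we get:
\begin{equation}\label{eq-pi0}
\textrm{if $\deg v\leq f$, then $v$ and $\pi_0(v)$ have the same coefficient of $k^f$.}
\end{equation}

\subsection{The formal deformation}

Let $t=(t_1,\dots,t_m)$ and $\hat R=\C[[t]]$. The ring $K_{\C}[[t]]$ contains $K_{\hat R}$, and $K^-_{\C}[[t]]=K^-_{\hat R}$ because the exponents outside $\Sigma$ are bounded above. Define
\[
\gamma=\exp\Big(-\sum_{i=1}^mt_ik^i\Big)\in K_{\C}[[t]],\qquad \hat W=\gamma\,W[[t]].
\]
The $\hat R$-module $\hat W$ is stable under $z$ and under the operators
\begin{align*}
\nabla_z&=\gamma\nabla\gamma^{-1}=\partial_z+\varphi(k),\qquad\textrm{where}\quad\varphi(k)=k^q+\frac{\mu}{z}+\sum_{i=1}^m\frac{i}{r}t_ik^{i-r},\\
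\nabla_i&=\gamma\partial_{t_i}\gamma^{-1}=\partial_{t_i}+k^i\qquad(1\leq i\leq m).
\end{align*}
The operators $\nabla_z,\nabla_1,\dots,\nabla_m$ commute with each other, and they preserve $K_{\hat R}$.

The map $W[[t]]\oplus K^-_{\C}[[t]]\to K_{\C}[[t]]$ given by $(v,v')\mapsto\gamma v+v'$ is bijective modulo $(t)$. It is therefore bijective, as one sees by solving order by order in $t$. Thus $K_{\C}[[t]]=\hat W\oplus K^-_{\hat R}$. Setting $\hat E=\hat W\cap K_{\hat R}$, we obtain
\begin{equation}\label{eq-dec}
K_{\hat R}=\hat E\oplus K^-_{\hat R}.
\end{equation}
Let $\pi$ be the projection onto $K^-_{\hat R}$ along $\hat E$. It reduces to $\pi_0$ at $t=0$. The series
\[
w_l=k^l-\pi(k^l)\qquad(l\in\Sigma)
\]
form a basis of $\hat E$ over $\hat R$. Since $\partial_{t_i}w_l\in K^-_{\hat R}$ and $\pi(\nabla_iw_l)=0$, we have
\begin{equation}\label{eq-flow}
\partial_{t_i}w_l=-\pi(k^iw_l).
\end{equation}

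\emph{Notation:} For $0\leq b<r$, let $e_b=w_{bq}$. Let $\Psi$ be the $\hat R((z^{-1}))$-linear endomorphism of $K_{\hat R}$ which maps $k^{bq}$ to $e_b$.

The matrix of $\Psi$ in the basis $(k^{bq})$ has the form
\[
\Psi=1+\Psi_1z^{-1}+\Psi_2z^{-2}+\cdots,\qquad\Psi_j\in\mathrm{Mat}_r(\hat R).
\]
So $\Psi$ is invertible and $\Psi(K^-_{\hat R})=K^-_{\hat R}$. Hence $\Psi(K^+_{\hat R})$ is a complement of $K^-_{\hat R}$. It is contained in $\hat E$, so (\ref{eq-dec}) gives
\begin{equation}\label{eq-free}
\hat E=\Psi(K^+_{\hat R})=\bigoplus_{b=0}^{r-1}\hat R[z]e_b.
\end{equation}

\subsection{Convergence}

We now show that each coefficient of $w_l$ is a convergent series in $t$. No convergence in $k$ is needed.

\begin{lemme}\label{lem-fg}
The entries of all the matrices $\Psi_j$, together with $t_1,\dots,t_m$, generate a $\C$-subalgebra $B\subset\hat R$ of finite type.
\end{lemme}

\paragraph{Proof}
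For an $r$-th root of unity $\zeta$, let $[\zeta]$ be the substitution $v(k)\mapsto v(\zeta k)$. An $\hat R((z^{-1}))$-linear endomorphism $X$ of $K_{\hat R}$ is uniquely written
\[
X=\sum_{\zeta^r=1}X_{\zeta}[\zeta],\qquad\textrm{with}\quad X_{\zeta}=\frac{1}{r}\sum_{j=0}^{r-1}(\zeta k)^{-j}X(k^j)\in K_{\hat R}.
\]
Let $\deg X=\max_{\zeta}\deg X_{\zeta}$. Then $\deg XY\leq\deg X+\deg Y$, and a matrix which is $O(z^{-j})$ has degree at most $(r-1)q-rj$. We say that $X$ is defined over a subalgebra $B'$ if it preserves $K_{B'}$. This means that its matrix has entries in $B'((z^{-1}))$, or equivalently that all the $X_{\zeta}$ lie in $K_{B'}$. As $\partial_z$ commutes with $[\zeta]$, we have
\begin{equation}\label{eq-comm}
[\nabla_z,X]_{\zeta}=\partial_zX_{\zeta}+\big(\varphi(k)-\varphi(\zeta k)\big)X_{\zeta}.
\end{equation}

Let $\nu$ be a large integer and $\Phi=1+\Psi_1z^{-1}+\dots+\Psi_{\nu}z^{-\nu}$. Let $B'$ be the algebra generated by the $t_i$ and the entries of $\Psi_1,\dots,\Psi_{\nu}$. Both $\Phi$ and $\Phi^{-1}$ are defined over $B'$. We are going to show that $\Psi$ is defined over $B'$, so that $B=B'$.

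In the basis $(k^{bq})$ we have $\nabla_z=d/dz+A_0$, where $A_0$ has entries in $\C[t][z,z^{-1}]$. Write
\[
\Psi^{-1}\nabla_z\Psi=\frac{d}{dz}+A,\qquad\Phi^{-1}\nabla_z\Phi=\frac{d}{dz}+A'.
\]
The matrix $A$ is polynomial in $z$ by (\ref{eq-free}), and $A'$ is defined over $B'$. Moreover $A-A'=O(z^{\nu_0-\nu})$, where $\nu_0$ depends only on $A_0$. So for large $\nu$, $A$ is the polynomial part of $A'$, and it is defined over $B'$. Set
\[
Z=\Phi(A-A')\Phi^{-1},\qquad X=\Psi\Phi^{-1}-1.
\]
Then $Z$ is defined over $B'$, and for large $\nu$ we have $\deg Z<-r$ and $\deg X<0$. The identity $\nabla_z(1+X)=\Psi(d/dz+A)\Phi^{-1}=(1+X)(\nabla_z+Z)$ reads
\[
[\nabla_z,X]=Z+XZ.
\]

Suppose that $X$ is not defined over $B'$. Let $d<0$ be the greatest exponent such that the coefficient of $k^d$ in some $X_{\zeta}$ is not in $B'$. For each $\zeta$, denote by $a_{\zeta}$ the coefficient of $k^d$ in $X_{\zeta}$. Write $X=X'+X''$, where $X'$ collects the terms of exponent greater than $d$. Then
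\[
Y=[\nabla_z,X'']-X''Z=Z+X'Z-[\nabla_z,X']
\]
is defined over $B'$. We have $\deg X''Z<d-r$. By (\ref{eq-comm}), the coefficient of $k^{d-r}$ in $Y_1$ is $(d/r)a_1$. For $\zeta\neq 1$, the coefficient of $k^{d+q}$ in $Y_{\zeta}$ is $(1-\zeta^q)a_{\zeta}$, and $\zeta^q=\zeta\neq 1$. So all the $a_{\zeta}$ lie in $B'$, a contradiction. Thus $X$, and then $\Psi=(1+X)\Phi$, are defined over $B'$. $\square$

\begin{lemme}\label{lem-conv}
$B\subset\C\{t\}$.
\end{lemme}

\paragraph{Proof}
We have $K_B=\Psi(K^+_B)\oplus K^-_B$ and $\Psi(K^+_B)\subset\hat E$, so $\pi$ preserves $K_B$. The entries of the $\Psi_j$ are coefficients of the series $e_b$. By (\ref{eq-flow}), $B$ is therefore stable under the derivations $\partial_{t_i}$.

Let $y_1,\dots,y_p$ be generators of $B$. Write $\partial_{t_i}y_j=P_{i,j}(y)$ with polynomials $P_{i,j}$. Denote by $\|P\|$ the sum of the absolute values of the coefficients of a polynomial $P$. Choose $C,d\geq 1$ such that $\deg P_{i,j}\leq d$, $\|P_{i,j}\|\leq C$ and $|y_j(0)|\leq C$. By the chain rule, $\partial_{t_i}(P(y))=\tilde P(y)$ with $\deg\tilde P\leq\deg P+d$ and $\|\tilde P\|\leq C\|P\|\deg P$. By induction, $\partial_t^{\alpha}y_j$ is a polynomial in $y$ of degree at most $1+d|\alpha|$ and of norm at most $(Cd)^{|\alpha|}|\alpha|!$. Since $|\alpha|!\leq m^{|\alpha|}\alpha!$, we get
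\[
\frac{|\partial_t^{\alpha}y_j(0)|}{\alpha!}\leq C^{1+d|\alpha|}(Cdm)^{|\alpha|}.
\]
So each $y_j$ converges. $\square$

From now on $R$ denotes either $\C\{t\}$ or $\C[[t]]$, and $\fm$ is its maximal ideal. Let $E=\hat E\cap K_R$. It is stable under $z$, $\nabla_z$ and the $\nabla_i$. By Lemma \ref{lem-conv}, the maps $\Psi$, $\Psi^{-1}$ and $\pi$ preserve $K_R$, so
\begin{equation}\label{eq-E}
E=\bigoplus_{l\in\Sigma}Rw_l=\bigoplus_{b=0}^{r-1}R[z]e_b.
\end{equation}

\subsection{The ideals of leading coefficients}

\emph{Notation:} Let $E_j$ be the set of elements of $E$ of degree at most $j$. Let $I_j\subset R$ be the ideal formed by the coefficients of $k^j$ in the elements of $E_j$. Thus $E_j/E_{j-1}=I_jk^j$.

\begin{prop}\label{prop-jump}
We have $I_j=0$ for $j<0$, $I_j=R$ for $j>f$, and $I_f=\fm$.
\end{prop}

\paragraph{Proof}
A series of negative degree lies in $K^-_R$, so $E_j=0$ for $j<0$. For $j>f$, the series $w_j$ is monic of degree $j$, so $I_j=R$.

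For $l\in\Sigma$, the coordinate of an element of $E$ on $w_l$ is its coefficient of $k^l$. Also $\deg w_l\leq f$ if $l<f$. Hence $E_f$ is generated by the $w_l$ with $l\in\Sigma$ and $l<f$, and $I_f$ is generated by the coefficients $c_l(t)$ of $k^f$ in these series. By (\ref{eq-pi0}) applied to $k^l$, we have $c_l(0)=0$. So $I_f\subset\fm$.

At $t=0$, the series $w_l$ is monic of degree $l$. Take $l=f-j$ with $1\leq j\leq m$, which is allowed by (\ref{eq-frob}). Then (\ref{eq-flow}) and (\ref{eq-pi0}) give
\[
\frac{\partial c_{f-j}}{\partial t_i}(0)=0\quad\textrm{for}\ i<j,\qquad\frac{\partial c_{f-j}}{\partial t_j}(0)=-1.
\]
The Jacobian matrix of $(c_{f-1},\dots,c_{f-m})$ at $0$ is thus invertible, and these functions generate $\fm$. $\square$

\section{A holonomic module without Cohen-Macaulay filtration}

\subsection{Definition of the module}

We use the $n$ coordinates $(x,u,t_1,\dots,t_m)$. We take $R=\C\{t\}$ if $\cO=\C\{x,u,t\}$, and $R=\C[[t]]$ if $\cO=\C[[x,u,t]]$. Let $\cO_0=R[x,u]$, and let $\D_0\subset\D$ be the ring of operators with coefficients in $\cO_0$. The ring $\cO$ is flat over $\cO_0$, because it has the same completion as the local ring of $\cO_0$ at the origin.

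\emph{Notation:} The symbols of $\partial_x,\partial_u,\partial_{t_i}$ are denoted by $\xi,\eta,\tau_i$. So $S=\cO[\xi,\eta,\tau]$. Let
\[
\fp=(x,u,t_1,\dots,t_m,\xi,\tau_1,\dots,\tau_m)\subset S.
\]
This prime ideal has height $2n-1$. It defines the line spanned by the covector $du$ at the origin.

Let $\theta$ be a new variable and $M_0=E[\theta,\theta^{-1}]$. Consider on $M_0$ the operator
\[
\delta=\theta\partial_{\theta}+rz\nabla_z+\tfrac{1}{2}+\theta^{s-1}.
\]
We make $\D_0$ act on $M_0$ by the natural action of $R$ and by
\begin{equation}\label{eq-action}
x=z\theta^{-r},\quad\partial_x=\theta^r\nabla_z,\quad\partial_{t_i}=\nabla_i,\quad
u=-\tfrac{1}{s}\theta^{-s}\delta,\quad\partial_u=\theta^s.
\end{equation}
Let us check the relations. Those between $R$, $x$, $\partial_x$ and the $\partial_{t_i}$ follow from section 2.2. All these operators commute with $\theta$. They also commute with $\delta$, since $[z\nabla_z,z]=z$ and $[z\nabla_z,\nabla_z]=-\nabla_z$. So they commute with $u$ and $\partial_u$. Finally $[\delta,\theta^s]=s\theta^s$, which gives $[\partial_u,u]=1$.

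Our module is
\[
M=\cO\otimes_{\cO_0}M_0=\D\otimes_{\D_0}M_0.
\]
The following two operators, of orders $1$ and $r$, will be useful. By (\ref{eq-action}), they act on $M_0$ as indicated:
\begin{align}
H&=s\,\partial_uu+r\,x\partial_x=-\theta\partial_{\theta}-\tfrac{1}{2}-\theta^{s-1},\label{eq-H}\\
Q&=\partial_x^r-x^q\partial_u^r=\theta^{r^2}(\nabla_z^r-z^q).\label{eq-Q}
\end{align}

\subsection{A filtration of step $s$}

We filter $M_0$ by the total degree in $k$ and $\theta$:
\[
\Gamma_jM_0=\bigoplus_{i\in\Z}E_{j-i}\theta^i.
\]
We say that an operator has weight at most $d$ if it maps $\Gamma_jM_0$ to $\Gamma_{j+d}M_0$ for all $j$. The operator $\nabla_z-k^q$ lowers the degree in $k$. Hence $x$, $u$ and the elements of $R$ have weight at most $0$, and $\partial_x$, $\partial_u$ have weight at most $s$. Using (\ref{eq-H}) and (\ref{eq-Q}), we also see that
\begin{equation}\label{eq-weights}
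\textrm{$\partial_{t_i}$ and $H$ have weight at most $s-1$, and $Q$ has weight at most $rs-1$.}
\end{equation}
Thus $\Gamma_j=\cO\otimes_{\cO_0}\Gamma_jM_0$ is a filtration of step $s$ of $M$. By flatness, its modules $G^c$ and $N^c$ are obtained from those of $M_0$ by applying $\cO\otimes_{\cO_0}-$.

Let $\kappa$ be a variable, and let $\tilde{\cO}$ be $\C\{t,\kappa\}$ or $\C[[t,\kappa]]$, according to the case. Consider the morphism of graded rings $S\to\tilde{\cO}[\eta]$ which fixes $t$ and $\eta$, and is given by
\begin{equation}\label{eq-param}
x\mapsto\kappa^r,\qquad u\mapsto-\tfrac{r}{s}\kappa^s,\qquad\xi\mapsto\kappa^q\eta,\qquad\tau_i\mapsto 0.
\end{equation}
Let $\fq$ be its kernel. It is a homogeneous prime ideal contained in $\fp$. The ring $\tilde{\cO}[\eta]$ has dimension $n$ and is finite over $S/\fq$, so $\fq$ has height $n$. These two rings have the same field of fractions, since $\kappa=\xi/(x\eta)$.

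\begin{prop}\label{prop-N}
\begin{enumerate}
\item The $S$-modules $N^c$ are all isomorphic to the same module $N$. It is annihilated by $\fq$, it is torsion free of rank one over $S/\fq$, and $\eta$ acts bijectively on it.
\item $\fp$ is an associated prime of $N/xN$.
\item $G^c_1=\fq G^c$ for every $c$.
\end{enumerate}
\end{prop}

\paragraph{Proof}
1. Write $\kappa=k/\theta$. Then $\Gamma_jM_0/\Gamma_{j-1}M_0=\theta^j\bigoplus_{i\geq 0}I_i\kappa^i$. After division by $\theta^c$, and with $\eta=\theta^s$, the module $\bigoplus_a\Gamma_{sa+c}M_0/\Gamma_{sa+c-1}M_0$ becomes
\[
N_0=\Big(\bigoplus_{i\geq 0}I_i\kappa^i\Big)[\eta,\eta^{-1}]\subset R[\kappa][\eta,\eta^{-1}].
\]
Taking the terms of highest weight in (\ref{eq-action}), we see that $x,u,\xi,\tau_i$ act on $N_0$ by the formulas (\ref{eq-param}). By the Weierstrass division theorem,
\[
\cO\otimes_{\cO_0}R[\kappa]=\cO[\kappa]/(\kappa^r-x,\ u+\tfrac{r}{s}\kappa^s)=\tilde{\cO}.
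\]
By flatness, $N=\cO\otimes_{\cO_0}N_0$ is thus an $S$-submodule of the domain $\tilde{\cO}[\eta,\eta^{-1}]$. It contains $\kappa^{f+1}$, so it is not zero. This proves 1.

2. By Proposition \ref{prop-jump}, $I_{f+r}/I_f=R/\fm$. So the class $\varepsilon$ of $\kappa^{f+r}$ in $N_0/xN_0$ is not zero, and it is annihilated by $t_1,\dots,t_m$. By (\ref{eq-param}), it is also annihilated by $x$, $u^r$, $\xi^r$ and the $\tau_i$. The module $\cO_0\varepsilon$ has finite length and is supported at the origin, so it is unchanged by $\cO\otimes_{\cO_0}-$. By flatness, $\varepsilon$ is not zero in $N/xN$.

The annihilator of $\varepsilon$ in $S$ is homogeneous and contains a power of $\fp$. It contains no power of $\eta$, since $\eta$ acts bijectively on $N/xN$. As $S/\fp=\C[\eta]$, its radical is $\fp$. Hence $\fp$ is associated with $S\varepsilon\subset N/xN$.

3. Let $h=\sigma(H)=su\eta+rx\xi$. It belongs to $\fq$. By (\ref{eq-H}), the map
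\[
H:\Gamma_jM_0/\Gamma_{j-1}M_0\to\Gamma_{j+s-1}M_0/\Gamma_{j+s-2}M_0
\]
is the multiplication by $-\theta^{s-1}$, which is bijective. Therefore $G^c_{i+1}=hG^c_i+G^c_{i+2}$ for $0\leq i\leq s-2$. Since $G^c_s=0$, this gives $G^c_1=hG^c\subset\fq G^c$. The opposite inclusion holds because $\fq N^c=0$. $\square$

\subsection{Holonomicity and multiplicity}

Since $z=x\theta^r$, it follows from (\ref{eq-E}) that $M_0=\bigoplus_bR[x,\theta,\theta^{-1}]e_b$. Let
\[
M_+=\bigoplus_bR[x,\theta]e_b.
\]
This module contains $E$. So it is stable under $\partial_x$, $\partial_{t_i}$, $\partial_u$ and $\delta$, hence also under $H=-\delta+rx\partial_x$ and $Q$. Over $R[x,\partial_u]$ it has the finite basis
\[
\mathcal{B}=\{\theta^je_b,\ 0\leq j<s,\ 0\leq b<r\}.
\]
We fix an integer $c_0$ such that $\mathcal{B}\subset\Gamma_{c_0}M_0$.

\begin{lemme}\label{lem-gen}
The $\D_0$-module $M_0$ is generated by $\mathcal{B}$.
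\end{lemme}

\paragraph{Proof}
The operator $\delta$ commutes with $R[x]$, and
\[
\delta(\theta^je_b)=\theta^j\big(j+\tfrac{1}{2}+\theta^{s-1}+rx\theta^r\nabla_z\big)e_b.
\]
So $\delta$ acts on $\theta^jM_+/\theta^{j+1}M_+$ as the scalar $j+\frac{1}{2}$. We have $-su\partial_u=\delta+s$. For $v\in\theta^jM_+$, we get
\[
(j+s+\tfrac{1}{2})v+su\partial_uv\in\theta^{j+1}M_+,\qquad\textrm{and}\quad\partial_uv=\theta^sv\in\theta^{j+1}M_+.
\]
Hence $\theta^jM_+\subset\D_0\,\theta^{j+1}M_+$ for every $j\in\Z$. By descending induction, $\theta^jM_+\subset\D_0M_+$ for all $j\leq 0$, and $M_0$ is the union of these modules. $\square$

\begin{lemme}\label{lem-bound}
There exists an integer $C$ such that for all $j$,
\[
\Gamma_jM_0\subset\theta^{j+C}\bigoplus_bR[x,\theta^{-1}]e_b.
\]
\end{lemme}

\paragraph{Proof}
Choose $C$ such that $\deg\Psi^{-1}(v)\leq\deg v+C$ for all $v\in K_R$. Let $v\in E_{j-i}$, and write $v=\sum p_{a,b}z^ae_b$ with $p_{a,b}\in R$. Then $\Psi^{-1}(v)=\sum p_{a,b}k^{ar+bq}$, so $p_{a,b}\neq 0$ implies $ar\leq j-i+C$. The lemma follows, because $v\theta^i=\sum p_{a,b}x^a\theta^{i+ar}e_b$. $\square$

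\begin{prop}\label{prop-hol}
The $\D$-module $M$ is holonomic.
\end{prop}

\paragraph{Proof}
Let $F_aM_0=F_a(\D_0)\mathcal{B}$ and $F_aM=\cO\otimes_{\cO_0}F_aM_0$. By Lemma \ref{lem-gen}, this is a good filtration of $M$. By Lemma \ref{lem-bound}, $M_+\cap\Gamma_jM_0$ is contained in the $R[x]$-module generated by the $\theta^le_b$ with $0\leq l\leq j+C$. Hence
\[
M_+\cap\Gamma_jM_0\subset F_{\lfloor(j+C)/s\rfloor}M_0.
\]
Let $P$ be one of the operators $\partial_{t_i}$, $H$, $Q$, and let $d$ be its order. It preserves $M_+$, and it has weight at most $sd-1$ by (\ref{eq-weights}). For $g\in\mathcal{B}$ and any positive integer $\nu>c_0+C$, we get
\[
P^{\nu}g\in M_+\cap\Gamma_{c_0+\nu(sd-1)}M_0\subset F_{\nu d-1}M_0.
\]
So $\sigma(P)^{\nu}$ annihilates the generators of $\gr^F M$. Thus $\mathrm{Ch}(M)$ is contained in the zero set of the $n$ elements
\[
\tau_1,\ \dots,\ \tau_m,\quad su\eta+rx\xi,\quad\xi^r-x^q\eta^r.
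\]
In the factorial ring $\cO[\xi,\eta]$, the element $su\eta+rx\xi$ is irreducible. It does not divide $\xi^r-x^q\eta^r$, as one sees by setting $x=u=0$. So these $n$ elements form a regular sequence, and $\mathrm{Ch}(M)$ has codimension at least $n$. $\square$

\begin{prop}\label{prop-mult}
There exists a good filtration $F$ of $M$ such that $(\gr^F M)[\eta^{-1}]\simeq G^{c_0}$. Consequently, $\fq$ is the only minimal prime of $\mathrm{Ch}(M)$ contained in $\fp$, the multiplicity of $M$ at $\fq$ is $s$, and $N_{\fp}$ is of finite type over $S_{\fp}$.
\end{prop}

\paragraph{Proof}
By Lemma \ref{lem-bound}, $\Gamma_{c_0}M_0$ is a submodule of a module of finite type over the noetherian ring $R[x,\theta^{-s}]$. Choose a finite system of generators $\mathcal{B}'$ of $\Gamma_{c_0}M_0$ over this ring, containing $\mathcal{B}$. Let $F_aM_0=F_a(\D_0)\mathcal{B}'$. Then $F_aM_0\subset\Gamma_{sa+c_0}M_0$, which gives a morphism
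\[
\rho_0:\gr^F M_0\to\bigoplus_a\Gamma_{sa+c_0}M_0/\Gamma_{s(a-1)+c_0}M_0.
\]
The element $\eta$ acts bijectively on the target.

Let $v\in\Gamma_{sa+c_0}M_0=\theta^{sa}\Gamma_{c_0}M_0$. It is an $R[x]$-linear combination of elements $\theta^{s(a-i)}g$, with $i\geq 0$ and $g\in\mathcal{B}'$. So $\partial_u^{\nu}v\in F_{\nu+a}M_0$ for large $\nu$. This shows that $\rho_0$ becomes surjective when $\eta$ is inverted. In the same way, if $v\in F_aM_0\cap\Gamma_{s(a-1)+c_0}M_0$, then $\partial_u^{\nu}v\in F_{\nu+a-1}M_0$ for large $\nu$. So $\rho_0$ also becomes injective. Applying $\cO\otimes_{\cO_0}-$ gives the first assertion.

The other assertions follow, because $\eta\notin\fp$ and $G^{c_0}$ is a successive extension of $s$ copies of the module $N$ of Proposition \ref{prop-N}. $\square$

\subsection{The good filtrations of $M$}

\begin{lemme}\label{lem-depth}
For every $c$, the $S_{\fp}$-module $G^c_{\fp}$ has depth $1$.
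\end{lemme}

\paragraph{Proof}
Let $\mathbf{k}$ be the residue field of $S_{\fp}$. By Proposition \ref{prop-N}, $x$ is not a zero divisor on $N_{\fp}$, and $N_{\fp}/xN_{\fp}$ has depth $0$. So $N_{\fp}$ has depth $1$, that is,
\[
\mathrm{Hom}_{S_{\fp}}(\mathbf{k},N_{\fp})=0\qquad\textrm{and}\qquad\mathrm{Ext}^1_{S_{\fp}}(\mathbf{k},N_{\fp})\neq 0.
\]
By (\ref{eq-chain}), we have an exact sequence $0\to N_{\fp}\to G^c_{\fp}\to G'\to 0$ in which $G^c_{\fp}$ and $G'$ are successive extensions of copies of $N_{\fp}$. Hence $\mathrm{Hom}_{S_{\fp}}(\mathbf{k},-)$ vanishes on both of them, and $\mathrm{Ext}^1_{S_{\fp}}(\mathbf{k},N_{\fp})$ embeds in $\mathrm{Ext}^1_{S_{\fp}}(\mathbf{k},G^c_{\fp})$. $\square$

\begin{theo}\label{thm-main}
Let $n\geq 3$, and let $\D$ be the ring of differential operators with convergent, or formal, power series coefficients in $n$ variables. The $\D$-module $M$ is holonomic. For every good filtration $F$ of $M$, the module $(\gr^F M)_{\fp}$ has dimension $n-1$, and either it has an embedded prime, or it has depth $1$.

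In particular $\gr^F M$ never satisfies $(S_2)$, and $M$ admits no Cohen-Macaulay filtration.
\end{theo}

\paragraph{Proof}
$M$ is holonomic by Proposition \ref{prop-hol}. By Proposition \ref{prop-mult}, the dimension of $(\gr^F M)_{\fp}$ is $\mathrm{ht}\,\fp-\mathrm{ht}\,\fq=n-1\geq 2$. Propositions \ref{prop-mult} and \ref{prop-N} give the three assumptions of Theorem \ref{thm-rigid}. If $(\gr^F M)_{\fp}$ has no embedded prime, it is therefore isomorphic to $G^c_{\fp}$ for some $c$, and it has depth $1$ by Lemma \ref{lem-depth}. $\square$

\begin{cor}\label{cor-length}
For every good filtration $F$ of $M$, every filtered free resolution of $(M,F)$ has length at least $n+1$. If $F$ is pure, it has length at least $2n-2$.
\end{cor}

\paragraph{Proof}
The length is at least $\pd_S(\gr^F M)$. We bound this number by the Auslander-Buchsbaum formula. If $(\gr^F M)_{\fp}$ has an embedded prime, this prime strictly contains $\fq$, and localizing at it gives $\pd_S(\gr^F M)\geq n+1$. Otherwise, and in particular if $F$ is pure, localizing at $\fp$ gives $\pd_S(\gr^F M)\geq(2n-1)-1=2n-2\geq n+1$. $\square$

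\begin{cor}\label{cor-simple}
For every $n\geq 3$, there exists a simple holonomic $\D$-module which admits no Cohen-Macaulay filtration.
\end{cor}

\paragraph{Proof}
Holonomic modules have finite length. By Lemma \ref{lem-ext}, one of the composition factors of $M$ has this property. $\square$

\paragraph{Example: three variables}
For $n=3$ we have $r=2$, $q=3$, $s=5$, $\Sigma=\{0,2,3,\dots\}$ and $f=1$. The series $w_0$ is $c(t)k+1+O(k^{-1})$, with $c(t)=-t+O(t^2)$. So $I_0=0$, $I_1=(t)$ and $I_j=R$ for $j\geq 2$. The ideal $\fq$ defines the conormal variety of the surface $25u^2=4x^5$, and
\[
N=\kappa\cdot(t,\kappa)\,\tilde{\cO}[\eta,\eta^{-1}].
\]
Thus for every pure filtration, $(\gr^F M)_{\fp}$ is a successive extension of five copies of the maximal ideal of a regular local ring of dimension two. Up to normalization, $E$ is the linear system attached to the first Painlev\'e equation, and $t=0$ is a pole of the solution, where this system reduces to $\psi''=z^3\psi$ (cf. \cite{masoero} for the link between poles and cubic oscillators). This interpretation is not used in the proofs.

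\emph{Remark:} An obstruction at a nonzero covector requires $n\geq 3$. Indeed, let $n\leq 2$ and let $F$ be a pure filtration of a holonomic module. At a homogeneous prime other than the maximal one, the graded module has dimension at most $1$ and no embedded prime, so it is Cohen-Macaulay.

\emph{Remark:} In the convergent case, a regular holonomic module has a good filtration whose graded module has a radical annihilator (\cite{KK}). For our module, Theorem \ref{thm-rigid} shows that $\fq(\gr^F M)_{\fq}$ has length $s-1>0$ for every good filtration. So $M$ is irregular.

\emph{Remark:} Over $\D$ and over $S$, the Gorenstein dimension considered in \cite{MN} is the projective dimension. We have obtained $\pd_{\D}M=n<\pd_S(\gr^F M)$ for every good filtration. So the equality studied there can fail for holonomic modules when the graded ring is regular, contrary to a statement in the introduction of the arXiv version of \cite{MN}.

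\begin{thebibliography}{99}

\bibitem{arcadias} R. Arcadias, \emph{Minimal resolutions of geometric $\D$-modules}, J. Pure Appl. Algebra 214 (2010).

\bibitem{bjork79} J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem{bjork93} J.-E. Bj\"ork, \emph{Analytic $\D$-modules and applications}, Kluwer, 1993.

\bibitem{BE} J.-E. Bj\"ork, E. K. Ekstr\"om, \emph{Filtered Auslander-Gorenstein rings}, in Progr. Math. 92, Birkh\"auser, 1990.

\bibitem{BSY} P. Bressler, M. Saito, B. Youssin, \emph{Filtered perverse complexes}, arXiv:alg-geom/9607020.

\bibitem{GO} M. Granger, T. Oaku, \emph{Minimal filtered free resolutions for analytic $D$-modules}, J. Pure Appl. Algebra 191 (2004).

\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981).

\bibitem{KS} V. Kac, A. Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991).

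\bibitem{KK} M. Kashiwara, T. Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. RIMS 17 (1981).

\bibitem{malgrange} B. Malgrange, \emph{Sur les d\'eformations isomonodromiques II. Singularit\'es irr\'eguli\`eres}, in Progr. Math. 37, Birkh\"auser, 1983.

\bibitem{masoero} D. Masoero, \emph{Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach}, J. Phys. A 43 (2010).

\bibitem{MN} H. Miyahara, K. Nishida, \emph{Cohen-Macaulay modules and holonomic modules over filtered rings}, arXiv:0711.0057.

\bibitem{saito} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem{SS} M. Saito, C. Schnell, \emph{Graded duality for filtered $D$-modules}, arXiv:1407.0157.

\bibitem{schwarz} A. Schwarz, \emph{On solutions to the string equation}, arXiv:hep-th/9109015.

\bibitem{SW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985).

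\end{thebibliography}

\end{document}
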